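\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\raggedbottom
\title[Traveling wave structure of the reaction layer]{Traveling wave structure of the reaction layer in a fast reaction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the inner structure of the reaction layer between a diffusing
and an immobile reactant with reaction term $ku^mv^n$, for all $m,n\ge1$
and in every space dimension. At each regular point of the free boundary of
the limiting Stefan problem, the solution, viewed on the scale
$k^{-1/(m+1)}$, converges in $C^1_{\mathrm{loc}}$ to an explicit planar
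traveling wave. The initial data need not be symmetric, monotone, or well
prepared. As a consequence, the solution with step initial data converges for
large times to the reaction front of Bazant and Stone, who had derived this
front under the assumption that it is approached. The proof combines a
rescaling that changes the reaction rate with a barrier paired with its own
time integral.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

When two initially separated substances react much faster than they diffuse,
the reaction is confined to a thin layer between them. If one substance is
immobile, the standard model is
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_k=\Delta u_k-ku_k^mv_k^n,\\
\partial_tv_k=-ku_k^mv_k^n,
\end{cases}
\end{equation}
where $m,n\ge1$ are the reaction orders and $k>0$ is the reaction rate. It
describes, for example, the corrosion of a porous solid by a dissolved
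reactant \cite{LAB}. As $k\to\infty$, one may ask where the layer lies and
what the solution looks like inside it. This paper answers the second
question.

The first question is well understood. Hilhorst, van der Hout and Peletier
\cite{HHP96,HHP97} proved convergence to a one-phase Stefan problem, and
Eymard, Hilhorst, van der Hout and Peletier \cite{EHHP} treated higher
dimensions. Crooks and Hilhorst \cite{CH} identified self-similar limits on
unbounded domains. Iida, Monobe, Murakawa and Ninomiya \cite{IMMN} began the
study of the unbalanced reaction terms $u^{m_1}v^{m_2}$ and
$u^{m_3}v^{m_4}$. Tsukamoto found a regime in which a time-integral term
survives in the limit \cite{Tsu1}, and then classified the limits for all four
exponents \cite{Tsu2}. In the Stefan regime, these results describe the
solution on the diffusive scale, where the layer is a surface.

The second question goes back to G\'alfi and R\'acz \cite{GR}, who gave a
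formal description of the layer between two diffusing reactants. For equal
diffusivities and symmetric data, it was justified by Schenkel, Wittwer and
Stubbe \cite{SWS} when $m=n=1$, and by van Baalen, Schenkel and Wittwer
\cite{BSW} when $m=n>3$. Their proofs rest on the fact that the difference of
the two components solves the heat equation.

Jiang and Ebner \cite{JE} observed that an immobile reactant leads to
different scaling laws, and Koza \cite{Koza} analyzed this case formally for
$m=n=1$. Bazant and Stone \cite{BS} considered all $m,n\ge1$, with step
initial data on the line. They showed that \emph{if} the solution approaches a
similarity form, then the layer has width $t^{(m-1)/(2(m+1))}$, the reaction
rate in it is of order $t^{-m/(m+1)}$, and the profile is uniquely determined.
They left open whether the solution does approach such a form
\cite[Section~1]{BS}. To our knowledge, this has remained open. We prove the
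convergence, and we obtain it from a result that also covers curved fronts and
general initial data.

Let $\Omega$ be either $\R^N$ or a bounded connected domain in $\R^N$ with
$C^2$ boundary. In the second case, $u_k$ satisfies a fixed homogeneous
Dirichlet or Neumann condition. Assume that
\begin{equation}\label{eq:data}
u_0,v_0\in L^\infty(\Omega),\qquad u_0,v_0\ge0,\qquad u_0v_0=0.
\end{equation}
Let $(u_k,v_k)$ be the unique bounded solution of \eqref{eq:system} with
initial data $(u_0,v_0)$. It satisfies $0\le u_k\le\|u_0\|_\infty$ and
$0\le v_k\le v_0$. We denote by $u$ the limit of $u_k$, which solves the
Stefan problem with latent heat $v_0$; see Lemma~\ref{lem:rate}.

We call $(x_0,t_0)$ a \emph{regular point} if there are a ball
$B\Subset\Omega$ centered at $x_0$, a time $T$, and a function
$\theta\in C^2(\overline B)$, with $\theta(x_0)=t_0$ and $0<\theta<T$, such
that
\begin{enumerate}
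\item[(a)] $v_0\in C^1(\overline B)$ and $v_0>0$ on $\overline B$;
\item[(b)] $u=0$ on $\{x\in\overline B,\ 0<t\le\theta(x)\}$;
\item[(c)] $u$ is of class $C^1$ on
$\{x\in\overline B,\ \theta(x)\le t\le T\}$, and $\nabla u(x_0,t_0)\ne0$.
\end{enumerate}
These conditions involve only $v_0$ and the limit $u$. Where $v_0$ is a
positive constant, they hold at all free boundary points that are regular in
the sense of Caffarelli, by \cite{Caf77,KN} and Hopf's lemma. The remaining
points form a set of parabolic dimension at most $N-1$ \cite{FRS}. These two
facts are not used in our proofs.

On the graph of $\theta$ we have $\nabla u=-\partial_tu\,\nabla\theta$. Hence
$\partial_tu(x_0,t_0)>0$ and $\nabla\theta(x_0)\ne0$. Set
\begin{equation}\label{eq:bc}
b:=v_0(x_0),\qquad
c:=\frac1{|\nabla\theta(x_0)|},\qquad
\nu:=c\,\nabla\theta(x_0).
\end{equation}
Thus the front moves in the direction $\nu$ with speed $c$. Let $(U,V)$ be the
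solution on $\R$ of
\begin{equation}\label{eq:wave}
\begin{gathered}
U''=U^mV^n=cV',\qquad U\ge0,\quad U'\le0,\quad 0\le V\le b,\\
V(0)=b/2,\qquad V(+\infty)=b.
\end{gathered}
\end{equation}
Up to normalization, this is the inner profile of \cite{BS}. It is unique and
is given by a quadrature; see Lemma~\ref{lem:wave}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m,n\ge1$, assume \eqref{eq:data}, and let $(x_0,t_0)$ be a regular point.
For all $x$ in a neighborhood of $x_0$ and all large $k$, there is a unique
time $\theta_k(x)$ such that
\[
v_k(x,\theta_k(x))=\frac{v_0(x)}2,
\]
and $\theta_k\to\theta$ uniformly in this neighborhood. Let $x_k\to x_0$, set
$\eps=k^{-1/(m+1)}$, and define
\begin{equation}\label{eq:blowup}
\begin{aligned}
U_k(y,s)&:=\eps^{-1}u_k\bigl(x_k+\eps y,\ \theta_k(x_k)+\eps s\bigr),\\
V_k(y,s)&:=v_k\bigl(x_k+\eps y,\ \theta_k(x_k)+\eps s\bigr).
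\end{aligned}
\end{equation}
Then, as $k\to\infty$,
\begin{equation}\label{eq:main}
(U_k,V_k)(y,s)\longrightarrow(U,V)(\nu\cdot y-cs)
\qquad\text{in }C^1_{\mathrm{loc}}(\R^N\times\R).
\end{equation}
\end{theorem}

For step data, the limit $k\to\infty$ is equivalent to the limit $t\to\infty$
with $k$ fixed. Given $a,b>0$, let $\xi>0$ be the unique solution of
\begin{equation}\label{eq:xi}
\xi e^{\xi^2/4}E(\xi)=\frac{2a}{b},
\qquad
E(\eta):=\int_{-\infty}^\eta e^{-r^2/4}\,dr.
\end{equation}

\begin{theorem}\label{thm:step}
Let $m,n\ge1$, and let $(u_1,v_1)$ solve \eqref{eq:system} on $\R$ with $k=1$,
$u_0=a\ind{\{x<0\}}$ and $v_0=b\ind{\{x>0\}}$. For all large $t$, there is a
unique $x_f(t)$ with $v_1(x_f(t),t)=b/2$, and $x_f(t)/\sqrt t\to\xi$. Let
$(U,V)$ solve \eqref{eq:wave} with $c=\xi/2$, and set
\[
x(y,t):=x_f(t)+t^{\frac{m-1}{2(m+1)}}\,y.
\]
Then, as $t\to\infty$,
\begin{align*}
t^{\frac1{m+1}}u_1(x(y,t),t)&\longrightarrow U(y)
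&&\text{in }C^2_{\mathrm{loc}}(\R),\\
v_1(x(y,t),t)&\longrightarrow V(y)
&&\text{in }C^1_{\mathrm{loc}}(\R)\text{ and uniformly on }\R,\\
t^{\frac m{m+1}}(u_1^mv_1^n)(x(y,t),t)&\longrightarrow U''(y)
&&\text{in }C_{\mathrm{loc}}(\R)\text{ and in }L^1(\R).
\end{align*}
\end{theorem}

The convergence of the derivatives in \eqref{eq:main} shows that the layer is
asymptotically stationary in the frame moving with the front. This is the
quasi-stationary approximation of \cite{Koza,BS}. In both theorems the profile
is centered on a level set of the immobile component. We do not determine the
distance between this level set and the Stefan free boundary to the precision
of the layer width, and we make no assertion at singular points.

Theorem~\ref{thm:main} also covers the whole Stefan regime of the
classification in \cite{Tsu2}, namely $m_1=m_3$ and $\gamma:=m_2-m_4+1>0$.
There the pair $(u_k,v_k^\gamma/\gamma)$ solves \eqref{eq:system} with
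$m=m_1$, $n=m_2/\gamma\ge1$ and rate $\gamma^nk$.

The difficulty is that convergence to the Stefan problem gives no direct
information on the scale $\eps$, where the front could be wrinkled or move
intermittently. We exclude this by proving that $u_k$ and $v_k$ are monotone,
up to negligible errors, in every space-time direction transversal to the
limiting front. Directional monotonicity near regular points is a classical
tool for the obstacle problem \cite{Caf77,Caf98}. Here it has to be proved for
a system, uniformly in $k$.

For this we adapt two ideas of Tsukamoto \cite{Tsu1}. The first is to compare
different reaction rates by multiplying one component by a constant
\cite[Lemma~2.3]{Tsu1}. It gives monotonicity in $k$ when $m_2\le m_4-1$, a
condition that \eqref{eq:system} does not satisfy. We apply it instead to the
diffusing component, together with a dilation. For $\lambda>0$, the pair
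\begin{equation}\label{eq:rescaling}
(\lambda^{2/m}u_k,\,v_k)\bigl(x_0+\lambda(x-x_0),\ t_0+\lambda^2(t-t_0)\bigr)
\end{equation}
solves the second equation of \eqref{eq:system} with rate $k$ and the first
with rate $\lambda^{2/m}k$. Differentiation at $\lambda=1$ yields a strict
subsolution of the linearized system, with a gain proportional to the reaction
term.

The second idea is to pair a barrier for the diffusing component with a second
component built from its time integral \cite[Lemmas~3.2 and~4.1]{Tsu1}. We do
this for a constant barrier slightly smaller than $k^{-1/m}$. The pair is a
supersolution up to a multiple of the reaction term, which the gain from
\eqref{eq:rescaling} absorbs. The constant is still large enough to dominate
the derivatives of $u_k$ ahead of the front. Monotonicity can then fail only
in a thin strip, and a weighted estimate in that strip shows that the failure
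is smaller than every power of $1/k$.

Section~\ref{sec:outer} contains the estimates away from the front.
Section~\ref{sec:monotonicity} constructs the barriers and proves the
directional monotonicity. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:inner}, and Theorem~\ref{thm:step} in
Section~\ref{sec:step}.

\section{The Stefan limit and estimates away from the front}\label{sec:outer}

We rely on the maximum principle, the interior $W^{2,1}_p$-estimates for the
heat equation, and the local bound of a nonnegative subsolution by its mean
value \cite{LSU,Lie}. The letter $C$ denotes positive constants independent
of $k$. We write $D=(\nabla,\partial_t)$ and
$Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t]$. Set
\[
R_k:=ku_k^mv_k^n,\qquad
A_k:=\int_0^tu_k^m\,d\tau,\qquad
Z_k:=\int_0^tu_k\,d\tau.
\]
Where $v_0>0$, the second equation of \eqref{eq:system} gives
\begin{equation}\label{eq:v}
v_k=
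\begin{cases}
v_0e^{-kA_k}&\text{if }n=1,\\
\bigl(v_0^{1-n}+(n-1)kA_k\bigr)^{-1/(n-1)}&\text{if }n>1.
\end{cases}
\end{equation}
Subtracting the two equations and integrating in time, we obtain
\begin{equation}\label{eq:Z}
\partial_tZ_k-\Delta Z_k=u_0-v_0+v_k,\qquad Z_k(\cdot,0)=0,
\end{equation}
with the same boundary condition as for $u_k$.

A \emph{solution of the Stefan problem} is a bounded nonnegative pair
$(\tilde u,\tilde v)$ with $\tilde u\tilde v=0$ such that
$\int_0^t\tilde u\,d\tau$ solves \eqref{eq:Z} with $\tilde v$ in place of
$v_k$. We need an algebraic rate of convergence to it, which follows from the
usual $H^{-1}$ estimate.

\begin{lemma}\label{lem:rate}
The Stefan problem has a unique solution $(u,v)$. With
$\omega(x)=e^{-\sqrt{1+|x|^2}}$ and $\mu=\max\{m,n\}$, we have
\[
\int_0^T\!\!\int_\Omega(u_k-u)^2\omega\,dx\,dt\le C_Tk^{-1/\mu}
\qquad(T>0).
\]
\end{lemma}

\begin{proof}
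Since $R_k=-\partial_tv_k$, we have
$\int_0^T\!\int_\Omega R_k\omega\le C$. Moreover,
$(u_kv_k)^\mu\le Cu_k^mv_k^n$. H\"older's inequality therefore gives
\begin{equation}\label{eq:segregation}
\int_0^T\!\!\int_\Omega u_kv_k\,\omega\,dx\,dt\le C_Tk^{-1/\mu}.
\end{equation}
For $l>k$, the function $P=Z_k-Z_l$ satisfies
$\partial_tP-\Delta P=v_k-v_l$. We multiply this equation by
$\omega\,\partial_tP=\omega(u_k-u_l)$. Since $|\nabla\omega|\le\omega$ and
$(v_k-v_l)(u_k-u_l)\le u_kv_k+u_lv_l$, we obtain
\[
\int_\Omega(u_k-u_l)^2\omega+\frac d{dt}\int_\Omega|\nabla P|^2\omega
\le\int_\Omega|\nabla P|^2\omega+2\int_\Omega(u_kv_k+u_lv_l)\omega.
\]
By Gronwall's inequality and \eqref{eq:segregation}, $u_k$ converges to a
function $u$ at the stated rate. If $v$ is a weak-$*$ limit point of $v_k$,
then $(u,v)$ solves the Stefan problem. The same computation, with
$(u_l,v_l)$ replaced by any solution $(\tilde u,\tilde v)$, gives
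$\tilde u=u$, and then $\tilde v=v$ by \eqref{eq:Z}.
\end{proof}

The next lemma is a standard estimate of Keller--Osserman type.

\begin{lemma}\label{lem:absorption}
Let $K>0$. Suppose that $0\le w\le M$ and $\partial_tw-\Delta w\le-Kw^m$ in
$Q_\rho(x,t)$. Then
\[
w(x,t)\le
\begin{cases}
C(K\rho^2)^{-1/(m-1)}&\text{if }m>1,\\
CMe^{-\rho\sqrt{K/N}}&\text{if }m=1,
\end{cases}
\]
where $C$ depends only on $m$ and $N$.
\end{lemma}

\begin{proof}
By scaling, we may assume that the cylinder is $Q_1(0,0)$. We compare $w$ with
the supersolution
\[
CK^{-\frac1{m-1}}\Bigl((1-|x|^2)^{-\frac2{m-1}}+(1+t)^{-\frac1{m-1}}\Bigr)
\]
if $m>1$, where $C$ is large, and with
\[
M\Bigl(e^{-K(1+t)}+2e^{-\sqrt{K/N}}\sum_{j=1}^N\cosh(\sqrt Kx_j)\Bigr)
\]
if $m=1$.
\end{proof}

From now on, we fix a regular point $(x_0,t_0)$ and set
\[
\Theta(x,t):=t-\theta(x),\qquad \delta:=(\log k)^{-2}.
\]
After decreasing $T$ and then $B$, we may assume that
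\begin{equation}\label{eq:nondegenerate}
|\nabla\theta|\ge C^{-1}\quad\text{on }\overline B,
\qquad
u\ge C^{-1}\Theta\quad\text{on }\overline B\times(0,T].
\end{equation}
Since $u_0=0$ on $B$, we can set $(u_k,v_k)=(0,v_0)$ for $t<0$ and obtain a
solution of \eqref{eq:system} in $B\times(-\infty,T]$. The partial derivatives
of the reaction term are denoted by
\[
R_u:=mku_k^{m-1}v_k^n,\qquad R_v:=nku_k^mv_k^{n-1}.
\]

We first record a rough bound. Since $R_k\le Ck$, the local $W^{2,1}_p$-norms
of $u_k$ are at most $Ck$ for every finite $p$. By \eqref{eq:v},
\[
\nabla v_k=v_k^n\Bigl(v_0^{-n}\nabla v_0
-mk\int_0^tu_k^{m-1}\nabla u_k\,d\tau\Bigr),
\]
so $Dv_k$ is continuous and locally bounded by a power of $k$. We may
therefore apply the $W^{2,1}_p$-estimate to
\[
(\partial_t-\Delta)Du_k=-R_uDu_k-R_vDv_k.
\]
It shows that $Du_k\in W^{2,1}_{p,\mathrm{loc}}$ and that, for every ball
$B'\Subset B$ and all large $k$,
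\begin{equation}\label{eq:rough}
\|Du_k\|_{C^{1/2}(B'\times[0,T])}\le k^C.
\end{equation}

Outside the strip $\{|\Theta|<\delta\}$, much better estimates hold.

\begin{lemma}\label{lem:outer}
There is $\beta>0$ such that, for every ball $B'\Subset B$ and all large $k$,
we have in $B'\times[0,T]$
\begin{align}
u_k+|Du_k|&\le k^{-1/m-\beta}
&&\text{if }\Theta\le-\delta,\label{eq:ahead}\\
kv_k^n+|u_k-u|+|Du_k-Du|&\le k^{-\beta}
&&\text{if }\Theta\ge\delta.\label{eq:behind}
\end{align}
\end{lemma}

\begin{proof}
We say that an estimate holds \emph{ahead of the front} if, for every fixed
$\kappa>0$ and $B'\Subset B$, it holds on
$\{x\in B',\ \Theta\le-\kappa\delta\}$ for large $k$. We say that it holds
\emph{behind the front} if the same is true for
$\{x\in B',\ \Theta\ge\kappa\delta,\ t\le T\}$. Since $\theta$ is Lipschitz,
each point of such a set is the top center of a cylinder of radius
$\rho=\delta/C$ contained in another set of the same form. Interior estimates
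on these cylinders cost only powers of $\log k$, which can be absorbed by
decreasing $\beta$.

Let $Z=\int_0^tu\,d\tau$. By \eqref{eq:Z}, the functions $Z_k$ are Lipschitz
on $B'\times[0,T]$, uniformly in $k$. Interpolation with
Lemma~\ref{lem:rate} gives $\beta>0$ such that, for large $k$,
\begin{equation}\label{eq:Zrate}
|Z_k-Z|\le k^{-2\beta}\qquad\text{on }B'\times[0,T].
\end{equation}
By H\"older's inequality, we also have
\begin{equation}\label{eq:ZA}
Z_k^m\le T^{m-1}A_k.
\end{equation}

We first work ahead of the front. By \eqref{eq:v}, \eqref{eq:Z} and
\eqref{eq:ZA},
\[
\partial_tZ_k-\Delta Z_k=v_k-v_0\le-C^{-1}\min\{1,kZ_k^m\}
\qquad\text{in }B\times(0,T].
\]
Let $(x_1,t_1)$ be a point ahead of the front. Then $Z=0$, and hence
$Z_k\le k^{-2\beta}$, on $B_\rho(x_1)\times[0,t_1]$. If $C_1$ is large, then
\[
C_1k^{-(1+\beta)/m}+k^{-\beta}|x-x_1|^2
\]
is a supersolution of the last inequality for large $k$, and it dominates
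$Z_k$ on the parabolic boundary. Thus $Z_k\le Ck^{-(1+\beta)/m}$ ahead of the
front. Since $u_k$ is a nonnegative subsolution of the heat equation,
\[
u_k(x_1,t_1)\le C\rho^{-N-2}\iint_{Q_\rho(x_1,t_1)}u_k
\le C\delta^{-2}k^{-(1+\beta)/m}.
\]
Consequently, $kA_k\le C\delta^{-2m}k^{-\beta}$ and $v_k\ge v_0/2$ ahead of
the front. We can now apply Lemma~\ref{lem:absorption} with $K=k/C$.

If $m>1$, it gives $u_k\le C(k\delta^2)^{-1/(m-1)}$. Hence
\[
R_u\le C\delta^{-2},\qquad R_k\le C\delta^{-2}u_k,\qquad R_v\le C.
\]
We apply the $W^{2,1}_p$-estimate with $p>N+2$, first to the equation for
$u_k$ and then to
\begin{equation}\label{eq:ut}
(\partial_t-\Delta)\partial_tu_k=-R_u\,\partial_tu_k+R_vR_k.
\end{equation}
This yields $u_k+|Du_k|\le C\delta^{-C}k^{-1/(m-1)}$. If $m=1$, the same steps
yield $u_k+|Du_k|\le k^Ce^{-\delta\sqrt k/C}$. In both cases
\eqref{eq:ahead} follows.

Behind the front, \eqref{eq:nondegenerate} and \eqref{eq:Zrate} give
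$Z_k\ge\delta^2/C$. Hence $A_k\ge\delta^{2m}/C$ by \eqref{eq:ZA}. By
\eqref{eq:v}, we have $kv_k^{n-1}\le C\delta^{-2m}$ if $n>1$, and
$v_k\le Ce^{-k\delta^{2m}/C}$ if $n=1$. In either case, after decreasing
$\beta$,
\[
kv_k^n+R_k+R_u+R_vR_k\le k^{-\beta}.
\]
In particular, $u$ solves the heat equation in $\{\Theta>0\}$. The
$W^{2,1}_p$-estimate for $(\partial_t-\Delta)(u_k-u)=-R_k$, together with
Lemma~\ref{lem:rate}, bounds $u_k-u$ and $\nabla(u_k-u)$ in $L^\infty$, and
$\partial_t(u_k-u)$ in $L^p$, by a negative power of $k$. Since $\partial_tu$
is bounded, the right-hand side of \eqref{eq:ut} then obeys such a bound in
$L^p$. A second application of the estimate, to $\partial_t(u_k-u)$, completes
the proof of \eqref{eq:behind}.
\end{proof}

\section{Rescaling of the reaction rate and a memory barrier}
\label{sec:monotonicity}

The linearization of \eqref{eq:system}, with the sign of the second component
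reversed, is the cooperative operator
$\mathcal L=(\mathcal L_1,\mathcal L_2)$ given by
\[
\begin{aligned}
\mathcal L_1(\phi,\psi)&:=\partial_t\phi-\Delta\phi+R_u\phi-R_v\psi,\\
\mathcal L_2(\phi,\psi)&:=\partial_t\psi-R_u\phi+R_v\psi.
\end{aligned}
\]
For $\be=(w,w_0)\in\R^N\times\R$, set
\[
\partial_\be:=w\cdot\nabla+w_0\partial_t,
\qquad
\mathcal S:=(x-x_0)\cdot\nabla+2(t-t_0)\partial_t.
\]
The second identity below is the infinitesimal form of \eqref{eq:rescaling}.

\begin{lemma}\label{lem:rescaling}
In $B\times(0,T)$, we have
\[
\mathcal L(\partial_\be u_k,-\partial_\be v_k)=(0,0),
\qquad
\mathcal L\Bigl(\mathcal Su_k+\frac2mu_k,\ -\mathcal Sv_k\Bigr)
=\Bigl(-\frac2mR_k,\ 0\Bigr).
\]
\end{lemma}

\begin{proof}
The first identity is obtained by differentiating \eqref{eq:system}. Since
$(\partial_t-\Delta)\mathcal S=(\mathcal S+2)(\partial_t-\Delta)$ and
$\partial_t\mathcal S=(\mathcal S+2)\partial_t$, we have
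\[
\mathcal L(\mathcal Su_k,-\mathcal Sv_k)=(-2R_k,\ 2R_k).
\]
Since $R_uu_k=mR_k$, we also have
$\mathcal L(u_k,0)=((m-1)R_k,\ -mR_k)$. Adding $2/m$ times this relation to
the previous one gives the second identity.
\end{proof}

We next pair the constant
\[
\sigma:=\delta k^{-1/m}
\]
with a second component defined by a time integral.

\begin{lemma}\label{lem:memory}
For $M>0$, define
\[
H:=v_k^n\Bigl(M+m\sigma k\int_0^tu_k^{m-1}\,d\tau\Bigr).
\]
There is $C_M>0$ such that, for large $k$, we have in $B\times(0,T)$
\[
0\le H\le C_M,\qquad
\mathcal L_1(\sigma,H)\ge-C_M\bigl(R_k+k^2e^{-1/\delta}\bigr),\qquad
\mathcal L_2(\sigma,H)=0.
\]
\end{lemma}

\begin{proof}
We have
\[
\partial_t(v_k^n)=-nv_k^{n-1}R_k=-R_vv_k^n.
\]
Hence $\partial_tH=-R_vH+R_u\sigma$, that is, $\mathcal L_2(\sigma,H)=0$. By
H\"older's inequality,
\[
\sigma k\int_0^tu_k^{m-1}\,d\tau
\le T^{1/m}\delta\,(kA_k)^{1-1/m}
\le T^{1/m}(1+\delta kA_k).
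\]
Therefore
\[
H\le Cv_k^n(1+\delta kA_k),
\qquad
\mathcal L_1(\sigma,H)\ge-R_vH\ge-Cv_k^{n-1}(1+\delta kA_k)R_k,
\]
where $C$ depends on $M$. By \eqref{eq:v}, $v_k^nkA_k$ is bounded, and so is
$H$. If $n>1$, then $v_k^{n-1}kA_k\le1/(n-1)$, which gives the bound for
$\mathcal L_1$. If $n=1$, this bound is clear where $\delta kA_k\le1$. At all
other points $v_k\le Ce^{-1/\delta}$, so that
$(1+\delta kA_k)R_k\le Ck^2e^{-1/\delta}$.
\end{proof}

The space-time directions that point into the region not yet reached by the
front form the open half-space
\[
\Pi:=\{(w,w_0)\in\R^N\times\R:\ \nu\cdot w-cw_0>0\}.
\]

\begin{theorem}\label{thm:monotone}
For every compact set $\mathcal K\subset\Pi$, there are a neighborhood
$\mathcal N$ of $(x_0,t_0)$ and a constant $C$ such that, for all large $k$,
\begin{equation}\label{eq:monotone}
\partial_\be u_k\le2\sigma,\qquad
\partial_\be v_k\ge-C
\qquad\text{in }\mathcal N,\quad\be\in\mathcal K.
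\end{equation}
\end{theorem}

\begin{proof}
We first treat a single direction $\be=(w,w_0)\in\Pi$. Set
\[
M=1+(|w|+1)\max_{\overline B}\,v_0^{-n}|\nabla v_0|,
\qquad
\Lambda=\frac{mC_M}2,
\]
and let $H$ be as in Lemma~\ref{lem:memory}. Define
\[
\begin{aligned}
\Phi&:=\partial_\be u_k+\Lambda\Bigl(\mathcal Su_k+\frac2mu_k\Bigr)-\sigma,\\
\Psi&:=-\partial_\be v_k-\Lambda\mathcal Sv_k-H.
\end{aligned}
\]
By Lemmas~\ref{lem:rescaling} and \ref{lem:memory} and the choice of
$\Lambda$,
\begin{equation}\label{eq:subsolution}
\mathcal L_1(\Phi,\Psi)\le C_Mk^2e^{-1/\delta},
\qquad
\mathcal L_2(\Phi,\Psi)=0.
\end{equation}

For the limit $u$, the function
$\partial_\be u+\Lambda(\mathcal Su+2u/m)$ is continuous on $\{\Theta\ge0\}$.
Its value at $(x_0,t_0)$ is
$\partial_tu(x_0,t_0)\,(w_0-\nu\cdot w/c)<0$. We can therefore choose
$T'\in(t_0,T)$ and then $r\in(0,1)$ such that
\[
B_{2r}:=B_{2r}(x_0)\Subset B,\qquad
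2r\Lambda\le1,\qquad
\theta<T'\ \text{ on }\overline{B_{2r}},
\]
and such that this function is negative on the compact set
$\{x\in\overline{B_{2r}},\ \theta(x)\le t\le T'\}$. In what follows we work in
$B_{2r}\times[0,T']$, with $k$ large.

By \eqref{eq:behind}, $\Phi<0$ where $\Theta\ge\delta$. Since
$k^{-1/m-\beta}=o(\sigma)$, \eqref{eq:ahead} gives $\Phi<0$ where
$\Theta\le-\delta$. At $t=0$ we have $\partial_tv_k=0$, so
\begin{equation}\label{eq:initial}
\Psi(x,0)=-\bigl(w+\Lambda(x-x_0)\bigr)\cdot\nabla v_0-Mv_0^n\le0.
\end{equation}
For fixed $x$, the second relation in \eqref{eq:subsolution} is the ordinary
differential equation $\partial_t\Psi+R_v\Psi=R_u\Phi$. We conclude that
\begin{equation}\label{eq:support}
\Phi_+=0\quad\text{if }|\Theta|\ge\delta,
\qquad
\Psi_+=0\quad\text{if }\Theta\le-\delta.
\end{equation}

By Kato's inequality and \eqref{eq:subsolution},
\[
\begin{aligned}
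\partial_t\Phi_+-\Delta\Phi_+&\le-R_u\Phi_++R_v\Psi_++C_Mk^2e^{-1/\delta},\\
\partial_t\Psi_+&\le R_u\Phi_+-R_v\Psi_+
\end{aligned}
\]
in the sense of distributions. The coupling terms cancel in the sum, and thus
\begin{equation}\label{eq:kato}
\partial_t(\Phi_++\Psi_+)-\Delta\Phi_+\le C_Mk^2e^{-1/\delta}.
\end{equation}

Choose a bounded, smooth, nonincreasing function $\chi$ with
$\chi(\eta)=4-e^\eta$ for $|\eta|\le1$ and $\chi(\eta)=0$ for $\eta\ge2$.
Choose $\varrho\in C_c^\infty(B_{2r})$ with $0\le\varrho\le1$ and $\varrho=1$
on $B_r$. For a constant $\kappa\in(0,1)$ to be fixed below, set
\[
\zeta(x,t):=\chi\Bigl(\frac{\Theta(x,t)}\delta\Bigr)\,\varrho(x)\,
e^{-\kappa|x-x_0|^2/\delta}.
\]
The function $\zeta$ vanishes near $t=T'$, while $\Phi_+$ and $\Psi_+$ vanish
near $t=0$. Hence we may test \eqref{eq:kato} with $\zeta$. Since
$\partial_t\zeta\le0$, this gives
\begin{equation}\label{eq:tested}
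\int_0^{T'}\!\!\int_{B_{2r}}\Phi_+\,(-\Delta\zeta)\,dx\,dt
\le Ck^2e^{-1/\delta}.
\end{equation}

By \eqref{eq:support}, only the strip $\{|\Theta|<\delta\}$ contributes to the
integral. There $\chi''\le-e^{-1}$. For $x\in B_r$, the lower bound on
$|\nabla\theta|$ in \eqref{eq:nondegenerate} therefore gives
\[
-\Delta\zeta\ge\delta^{-2}\bigl(C^{-1}-C\delta-C\kappa\bigr)
e^{-\kappa|x-x_0|^2/\delta},
\]
with $C$ independent of $\kappa$. We fix $\kappa$ so small that the right-hand
side is at least $e^{-\kappa|x-x_0|^2/\delta}$ for large $k$. For
$x\in B_{2r}\setminus B_r$, we have
$|\Delta\zeta|\le C\delta^{-2}e^{-\kappa r^2/\delta}$, and
$\Phi_+\le k^C$ by \eqref{eq:rough}. Thus \eqref{eq:tested} yields
\[
\int_0^{T'}\!\!\int_{B_{r/2}}\Phi_+\,dx\,dt
\le k^C\exp\Bigl(-\frac{3\kappa r^2}{4\delta}\Bigr).
\]
Since $1/\delta=(\log k)^2$, the right-hand side decays faster than every
power of $1/k$. By interpolation with the H\"older bound \eqref{eq:rough}, so
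does the supremum of $\Phi_+$ over $B_{r/4}\times[0,T']$. In particular,
$\Phi\le\sigma$ on this set.

Since $\mathcal L_2(\Phi-\sigma,\Psi-H)=0$, the same ordinary differential
equation and \eqref{eq:initial} now give $\Psi\le H$. We have proved that
\begin{equation}\label{eq:perturbed}
(\partial_\be+\Lambda\mathcal S)u_k\le2\sigma,
\qquad
(\partial_\be+\Lambda\mathcal S)v_k\ge-2C_M
\qquad\text{in }B_{r/4}\times[0,T'].
\end{equation}

Finally, choose finitely many directions $\be_j\in\Pi$ whose convex hull
contains $\mathcal K$ in its interior, and let $\Lambda_j$ be the
corresponding constants. The vector field $\mathcal S$ vanishes at
$(x_0,t_0)$. Hence, at each point of a small neighborhood of $(x_0,t_0)$,
every $\partial_\be$ with $\be\in\mathcal K$ is a convex combination of the
vectors $\partial_{\be_j}+\Lambda_j\mathcal S$. Thus \eqref{eq:perturbed}
implies \eqref{eq:monotone}.
\end{proof}

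\section{Traveling waves and proof of the main theorem}\label{sec:inner}

We begin with the profile. The computation is essentially that of
\cite{Koza,BS}, and we include it because we need uniqueness in the class
\eqref{eq:wave}.

\begin{lemma}\label{lem:wave}
For all $b,c>0$, problem \eqref{eq:wave} has exactly one solution. It
satisfies $V'>0$, $V(-\infty)=0$, and
\begin{equation}\label{eq:quadrature}
U'=-c(b-V),\qquad
U=F(V):=\Bigl((m+1)c^2\int_V^b\frac{b-r}{r^n}\,dr\Bigr)^{1/(m+1)}.
\end{equation}
In particular, $\int_\R U^mV^n\,dz=cb$.
\end{lemma}

\begin{proof}
Let $(U,V)$ be a solution. Since $n\ge1$ and $V(0)>0$, uniqueness for the
equation $cV'=U^mV^n$ gives $V>0$. The function $U^mV^n=cV'$ is integrable,
and $U$ is convex and nonincreasing. Hence $U(+\infty)=U'(+\infty)=0$.
Integrating $U''=cV'$, we obtain $U'=-c(b-V)$. Then
\[
U^mU'=-c^2(b-V)V^{-n}V',
\]
and a second integration gives $U=F(V)$. Consequently,
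\begin{equation}\label{eq:scalar}
cV'=F(V)^mV^n,\qquad V(0)=b/2.
\end{equation}
The right-hand side is smooth and positive for $0<V<b$. It is $O(b-V)$ as
$V\uparrow b$ and $O(V|\log V|)$ as $V\downarrow0$. Hence neither endpoint is
reached at a finite point, and \eqref{eq:scalar} has a unique solution, which
increases from $0$ to $b$. Conversely, this solution and $U=F(V)$ satisfy
\eqref{eq:wave}.
\end{proof}

Let $B'\Subset B$ be a ball centered at $x_0$. The strong maximum principle
gives $u_k>0$ for $t>0$, so $v_k(x,\cdot)$ is strictly decreasing for
$x\in B'$. Moreover,
\begin{equation}\label{eq:vA}
0\le v_0-v_k\le CkA_k.
\end{equation}
By Lemma~\ref{lem:outer}, we have $v_k(x,\theta(x)-\delta)\to v_0(x)$ and
$v_k(x,\theta(x)+\delta)\to0$, uniformly on $B'$. Hence $\theta_k$ is well
defined on $B'$ for large $k$, and
\begin{equation}\label{eq:thetak}
|\theta_k-\theta|\le\delta\qquad\text{on }B'.
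\end{equation}

Let $x_k\to x_0$, set $t_k=\theta_k(x_k)$, and define $(U_k,V_k)$ by
\eqref{eq:blowup}. Since $k\eps^{m+1}=1$,
\begin{equation}\label{eq:inner}
\Delta U_k-\eps\,\partial_sU_k=U_k^mV_k^n=-\partial_sV_k.
\end{equation}
For every compact set $\mathcal K\subset\Pi$ and every fixed $L>0$,
Theorem~\ref{thm:monotone} gives, for large $k$,
\begin{equation}\label{eq:innermonotone}
\partial_\be U_k\le2\sigma,\qquad
\partial_\be V_k\ge-C\eps
\qquad(\be\in\mathcal K,\ |y|+|s|\le L\delta/\eps).
\end{equation}
Here the derivatives are taken in the variables $(y,s)$. Note that
$\sigma\le\eps$. We write $z=\nu\cdot y-cs$, so that $\Pi=\{z>0\}$.

\begin{lemma}\label{lem:innerbounds}
On every compact subset of $\R^N\times\R$, the functions $U_k$ are bounded
uniformly for large $k$. Moreover, there is $C>0$ such that
\begin{equation}\label{eq:tail}
\liminf_{k\to\infty}V_k(0,-L)\ge b-\frac CL\qquad(L\ge2).
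\end{equation}
\end{lemma}

\begin{proof}
Since $v_k(x_k,t_k)=v_0(x_k)/2$, formula \eqref{eq:v} gives
\[
\int_{-1}^0U_k(0,s)^m\,ds\le kA_k(x_k,t_k)\le C.
\]
Hence there is $s_k\in[-1,0]$ with $U_k(0,s_k)\le C$. Also,
$V_k(0,s_k)\ge v_0(x_k)/2$. We integrate \eqref{eq:innermonotone} from
$(0,s_k)$ in the directions $(w,-1)$ with $|w|\le c/2$, which form a compact
subset of $\Pi$. For large $k$, we obtain
\begin{equation}\label{eq:cone}
U_k\le C,\quad V_k\ge\frac b4
\qquad\text{if }\ |y|\le\frac c2(-s-1),\quad s\ge-\frac{4\delta}\eps.
\end{equation}

Let $-2\delta/\eps\le s\le-2$ and $\rho=c\eps|s|/4$. In the original
variables, the cylinder $Q_\rho(x_k,t_k+\eps s)$ lies in the region
\eqref{eq:cone}. We apply Lemma~\ref{lem:absorption} to $u_k$ with
$K=k(b/4)^n$ and $M=C\eps$. Since $k\eps^2=\eps^{1-m}$, it gives
$U_k(0,s)\le C|s|^{-2/(m-1)}$ if $m>1$, and $U_k(0,s)\le Ce^{-|s|/C}$ if
$m=1$. In both cases
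\[
U_k(0,s)^m\le Cs^{-2}.
\]
By \eqref{eq:ahead} and \eqref{eq:thetak}, we also have
$kA_k(x_k,t_k-2\delta)\to0$. Therefore
\[
kA_k(x_k,t_k-\eps L)\le\frac CL+o(1),
\]
and \eqref{eq:tail} follows from \eqref{eq:vA}.

We turn to the local bound. Integrating \eqref{eq:innermonotone} from
$(0,s_k)$ shows that $U_k$ is bounded on compact subsets of $\{z>c\}$. In
particular, it is bounded on
\[
\{|y-y_1|\le1,\ |s|\le1\},\qquad y_1:=(2c+2)\nu.
\]
For $\rho\ge2$ and $p\ge3$, set
\[
h=\rho^2(1-s^2)-|y-y_1|^2,\qquad\varphi=h_+^p.
\]
Where $|y-y_1|\ge1$ and $h>0$, we have
\[
\Delta\varphi+\eps\,\partial_s\varphi
\ge h^{p-2}\bigl(4p(p-1)-2p(N+\rho^2)\rho^2\bigr)\ge\varphi,
\]
provided that $p$ is large, depending only on $\rho$ and $N$. On the other
hand, \eqref{eq:inner} and the boundedness of $V_k$ give
\[
\iint U_k(\Delta\varphi+\eps\,\partial_s\varphi)\,dy\,ds
=\iint V_k\,\partial_s\varphi\,dy\,ds\le C_\rho.
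\]
Hence $\iint U_k\varphi\le C_\rho$. Since $\rho$ is arbitrary, $U_k$ is
bounded in $L^1$ on every compact subset of $\{|s|\le1/2\}$.

Given a compact set $G\subset\R^N\times\R$, choose a closed ball
$G'\subset\{|s|\le1/2\}$ with $\max_{G'}z<\min_Gz$. Then $G-G'$ is a compact
subset of $\Pi$, and \eqref{eq:innermonotone} gives
$\sup_GU_k\le\inf_{G'}U_k+2\sigma\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $\theta_k$ were proved in \eqref{eq:thetak}. By
Lemma~\ref{lem:innerbounds} and \eqref{eq:inner}, $\partial_sV_k$ is locally
bounded. In the variables $(y,s/\eps)$, the first equation in
\eqref{eq:inner} is the heat equation with a bounded right-hand side. Hence
$U_k(\cdot,s)$ is bounded in $C^{1,1/2}_{\mathrm{loc}}(\R^N)$, locally
uniformly in $s$.

Let $\be=(w,w_0)$ be a tangential direction, that is, $\nu\cdot w=cw_0$. For
every $\eta>0$, the directions $\pm\be+\eta(\nu,0)$ and $\pm\be+\eta(0,-1)$
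belong to $\Pi$. By \eqref{eq:innermonotone},
\[
|\partial_\be U_k|\le\eta|\nu\cdot\nabla U_k|+o(1),
\qquad
|\partial_\be V_k|\le\eta|\partial_sV_k|+o(1)
\]
on compact sets. Since $\eta$ is arbitrary,
\begin{equation}\label{eq:tangential}
\partial_\be U_k\longrightarrow0,\qquad
\partial_\be V_k\longrightarrow0
\qquad\text{locally uniformly}.
\end{equation}
Each of the vectors $(\nu,0)$ and $(0,1)$ spans $\R^{N+1}$ together with the
tangential directions. Thus $U_k$ and $V_k$ are locally Lipschitz, uniformly
in $k$.

By the Arzel\`a--Ascoli theorem, every sequence $k\to\infty$ has a subsequence
along which $(U_k,V_k)$ converges locally uniformly. By
\eqref{eq:tangential}, the limit is a function $(U_*,V_*)$ of $z$ alone. The
$C^{1,1/2}$-bound shows that $\nabla U_k$ converges locally uniformly, and
\eqref{eq:inner} shows the same for $\partial_sV_k$. Together with
\eqref{eq:tangential}, this gives convergence in
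$C^1_{\mathrm{loc}}(\R^N\times\R)$.

Passing to the limit in \eqref{eq:inner}, we obtain
\[
U_*''=U_*^mV_*^n=cV_*'.
\]
We have $U_*\ge0$, and $U_*'\le0$ by \eqref{eq:innermonotone}. The continuity
of $v_0$ gives $0\le V_*\le b$ and $V_*(0)=b/2$. By \eqref{eq:tail},
$V_*(cL)\ge b-C/L$, so $V_*(+\infty)=b$. Thus $(U_*,V_*)$ solves
\eqref{eq:wave}, and it equals $(U,V)$ by Lemma~\ref{lem:wave}. As the limit
does not depend on the subsequence, \eqref{eq:main} holds for the whole
family.
\end{proof}

\section{Long-time behavior for step initial data}\label{sec:step}

It remains to apply the local result to the problem of Bazant and Stone and to
show that the reaction outside the layer is negligible.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
The step data are invariant under dilations. Hence
\[
(u_k,v_k)(x,t):=(u_1,v_1)(\sqrt k\,x,\ kt)
\]
is the solution of \eqref{eq:system} with rate $k$ and the same initial data.
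Set
\[
u(x,t)=a\Bigl(1-\frac{E(x/\sqrt t)}{E(\xi)}\Bigr)_+,
\qquad
v(x,t)=b\,\ind{\{x>\xi\sqrt t\}}.
\]
The function $u$ solves the heat equation for $x<\xi\sqrt t$. By
\eqref{eq:xi}, its left derivative at $x=\xi\sqrt t$ is $-b\xi/(2\sqrt t)$.
Therefore $\partial_t(u-v)=\partial_{xx}u$ in the sense of distributions, and
$(u,v)$ is the solution of the Stefan problem in Lemma~\ref{lem:rate}. The
point $(\xi,1)$ is regular, with $\theta(x)=x^2/\xi^2$, $\nu=1$ and $c=\xi/2$.

For $h>0$, the pair $(u_k(\cdot+h)-u_k,\ v_k-v_k(\cdot+h))$ solves a linear
cooperative system with bounded coefficients and nonpositive initial data. It
thus remains nonpositive, and $v_k$ is nondecreasing in $x$. Set
$x_\pm=\xi(1\pm\delta)$. By Lemma~\ref{lem:outer} and \eqref{eq:vA},
\begin{equation}\label{eq:xpm}
kv_k(x_-,1)^n\longrightarrow0,\qquad v_k(x_+,1)\longrightarrow b.
\end{equation}
For large $k$, the set $\{x:v_k(x,1)=b/2\}$ is therefore a nonempty
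subinterval of $(x_-,x_+)$. Let $x_k$ be a point of this set. Then
$x_k\to\xi$ and $\theta_k(x_k)=1$, so Theorem~\ref{thm:main} applies. Since
$V'(0)>0$, the $C^1$-convergence shows that the interval is a single point for
large $k$. Thus $x_f(k)=\sqrt k\,x_k$ is well defined, and
$x_f(k)/\sqrt k\to\xi$.

Since $\sqrt k\,\eps=k^{(m-1)/(2(m+1))}$, the three rescaled functions in the
theorem, at time $t=k$, are
\[
U_k(y,0),\qquad V_k(y,0),\qquad (U_k^mV_k^n)(y,0).
\]
Their local convergence follows from \eqref{eq:main}, and the convergence of
$\partial_{yy}U_k$ follows from \eqref{eq:inner}. The function $V_k(\cdot,0)$
is nondecreasing with values in $[0,b]$, and $V$ increases continuously from
$0$ to $b$. Hence $V_k(\cdot,0)\to V$ uniformly on $\R$.

To prove the convergence in $L^1(\R)$, we estimate
\[
\int_\R(U_k^mV_k^n)(y,0)\,dy=\int_\R R_k(x,1)\,dx.
\]
For $x<0$, we have $R_k=0$. For $0<x<x_-$, monotonicity and \eqref{eq:xpm}
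give $R_k(x,1)\le a^mkv_k(x_-,1)^n\to0$.

On $(x_+,\infty)\times(-\infty,1]$, we have $v_k\ge b/2$ for large $k$, where
the solution is extended to negative times as in Section~\ref{sec:outer}.
Lemma~\ref{lem:absorption} with $\rho=x-x_+$ bounds $R_k(x,1)$ by
$Ck(k\rho^2)^{-m/(m-1)}$ if $m>1$, and by $Cke^{-\rho\sqrt k/C}$ if $m=1$. In
both cases the integral of $R_k(\cdot,1)$ over $(x_++\delta,\infty)$ tends to
zero.

On the remaining interval, we use Theorem~\ref{thm:monotone} with
$\be=(c',1)$, where $c'>c$. It gives
$R_k=-\partial_tv_k\le c'\partial_xv_k+C$, and hence
\[
\int_{x_-}^{x_++\delta}R_k(x,1)\,dx\le c'b+C\delta.
\]
Letting $k\to\infty$ and then $c'\downarrow c$, we conclude from
Lemma~\ref{lem:wave} that
\[
\limsup_{k\to\infty}\int_\R(U_k^mV_k^n)(y,0)\,dy\le cb=\int_\R U^mV^n\,dy.
\]
The integrands are nonnegative and converge pointwise to $U^mV^n=U''$. By
Fatou's lemma and Scheff\'e's lemma, they converge in $L^1(\R)$.
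\end{proof}

\end{document}
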